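\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A non-monotone model of droplet motion]{Regularity of the contact line for a non-monotone model of droplet motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizing movements solutions of a rate-independent droplet model on a planar substrate, with a forcing that has bounded variation in time and no monotonicity. We show that the contact line is $C^{1,1/2}$, up to a power of a logarithm, on a nontrivial time interval, and that it keeps this regularity for as long as it remains locally a Lipschitz graph. For large star-shaped droplets this gives regularity at all times. The main step is to prove that the advancing and receding parts of the contact line cannot collide. We also show that the logarithm cannot be removed, even for smooth data and a single reversal of the forcing.
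\end{abstract}
\maketitle

\section{Introduction}
The contact line of a droplet on a rough surface stays pinned while the contact angle ranges over an interval, and it slides only at the ends of that interval. DeSimone, Grunewald, and Otto \cite{DGO} proposed a rate-independent model of this hysteresis, and Alberti and DeSimone \cite{AD} constructed solutions. For the Dirichlet-driven Bernoulli version of the model, the contact line is known to be $C^{1,1/2-}$ when the forcing is piecewise monotone \cite{FKP2,CF}. This paper studies regularity without that hypothesis, in the physical case of a two-dimensional substrate.

A profile is a function $v\geq 0$ on a domain $U\subset\R^2$. Its wet region is $\Omega(v)=\{v>0\}$ and its contact line is $\Gamma(v)=\partial\Omega(v)\cap U$. The energy and the dissipation are
\[
\mathcal{J}[v]=\int_U|\nabla v|^2+\one_{\{v>0\}},\qquad
\Diss[v,w]=\mu_+|\Omega(w)\setminus\Omega(v)|+\mu_-|\Omega(v)\setminus\Omega(w)|,
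\]
where $\mu_+>0$ and $0<\mu_-<1$. The contact line advances with slope $a_+=\sqrt{1+\mu_+}$ and recedes with slope $a_-=\sqrt{1-\mu_-}$. The motion is driven by the boundary values $F(t,x)$ on $\partial U$.

Under piecewise monotone forcing, Collins and Feldman \cite{CF} reduce the evolution to finitely many obstacle problems. A forcing such as $4+\cos(\vartheta-t)$ on the unit circle is monotone on no time interval, and one part of the contact line may advance while another recedes. Each step of the time-discrete scheme still has an elliptic estimate, but the constants multiply as the time step is refined. Stability at a fixed time does not help either. Every minimizer of a Bernoulli functional with a measurable weight between $a_-^2$ and $a_+^2$ is stable, and such minimizers can be singular \cite{FV}. Any regularity must come from the dynamics.

\subsection{Details of the model}
Let $\M[v,F]$ be the set of minimizers of $w\mapsto\mathcal{J}[w]+\Diss[v,w]$ with $w=F$ on $\partial U$. We call $v$ \emph{stable} for $F$ if $v\in\M[v,F]$.

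\begin{definition}
Given partitions $(t_{n,k})_k$ of $[0,T]$ with mesh tending to zero, choose $u_{n,0}=u_0$ and $u_{n,k+1}\in\M[u_{n,k},F(t_{n,k+1})]$. A \emph{minimizing movements solution} is a limit as $n\to\infty$, uniform in $x$ for each $t$, of the piecewise constant interpolants of such schemes.
\end{definition}

These solutions exist and have one-sided limits $u(t\pm)$ at every time \cite{FKP1,CF}.

For a modulus $\omega$, let $[v]_\omega$ be the infimum of the $M\geq1$ with the following property. In the ball of radius $1/M$ about any point of $\Gamma(v)$, in suitable Cartesian coordinates, $\Omega(v)$ is the subgraph of a function $f$ with $f(0)=f'(0)=0$ and $|f'(x)-f'(x')|\leq M\omega(|x-x'|)$. We write $[v]_\beta$ when $\omega(t)=t^\beta$. We also set
\[
\omega_m(t)=t^{1/2}|\log t|^m\quad\hbox{for } t\leq e^{-2m},
\]
extended by a constant for larger $t$.

\begin{definition}\label{d.graphical}
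A solution $u$ \emph{visits} the profile $v$ at time $t$ if $v\in\M[u(t-),F(t)]$ and $u(t+)\in\M[v,F(t)]$. It is \emph{graphical at time} $t_*>0$ if each point of $\Gamma(u(t_*-))$ has a neighborhood, a choice of Cartesian coordinates, and constants $L,\delta>0$, such that in this neighborhood every profile visited during $(t_*-\delta,t_*)$ has the subgraph of an $L$-Lipschitz function as its wet region.
\end{definition}

When $u$ does not jump at $t$, the only profile visited is $u(t)$. No smallness of $L$ is required.

\subsection{Main results}
We say that $u$ is \emph{regular} on $[0,T']$ if $\sup_{t\leq T'}[u(t)]_{\omega_m}<\infty$ for some $m$. The contact line then lies in $L^\infty_tC^{1,\beta}_x$ for every $\beta<\frac12$. Our first result holds for all $\mu_\pm$ and in any geometry, and it allows jumps and changes of topology.

\begin{theorem}\label{t.main}
Suppose that Assumption \ref{a.main} holds and that $[u_0]_{1/2}<\infty$. Let $u$ be a minimizing movements solution. Then either $u$ is regular on $[0,T]$, or there is a time $T_*\in(0,T]$ such that $u$ is regular on $[0,T']$ for every $T'<T_*$ and is not graphical at time $T_*$.

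If instead $[u_0]_\beta<\infty$ for some $\beta\in(0,\frac12)$, the same holds with $[\,\cdot\,]_\beta$ in place of $[\,\cdot\,]_{\omega_m}$.
\end{theorem}

For star-shaped droplets we can exclude the second alternative.

\begin{corollary}\label{c.star}
In the setting of Theorem \ref{t.main}, let $U=\R^2\setminus K$ with $K$ compact. Suppose that $\Omega(u_0)\cup K$ is star-shaped about every point of a disc centered at $0$. Then $u$ is regular on $[0,T]$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\min F$ exceeds a constant that depends only on $K$ and $\mu_\pm$.
\item $K$ is star-shaped about every point of the same disc, $F(t)$ is bounded in $C^{1,\alpha}(\partial U)$ for some $\alpha>0$, and the bounded harmonic extension $H$ of $F(t)$ satisfies $H-x\cdot\nabla H\geq c>0$ on $\partial U$, uniformly in $t$.
\end{enumerate}
\end{corollary}

Collins and Feldman \cite[Section 1.2]{CF} ask whether their regularity theorem holds at the exponent $\frac12$. It does not, so Theorem \ref{t.main} is sharp up to the value of $m$.

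\begin{theorem}\label{t.endpoint}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that Assumption \ref{a.main} holds, that $[u_0]_{1/2}<\infty$, and that $[0,T]$ splits into $N$ intervals on which $F$ is strictly monotone. Then every minimizing movements solution satisfies $\sup_t[u(t)]_{\omega_N}<\infty$.
\item For all $\mu_\pm$ there is a minimizing movements solution outside the unit disc, with radial initial data and a forcing that is analytic in $x$ and changes monotonicity once, for which $\Gamma(u(T))$ is not $C^{1,1/2}$. On one side of a point $z_0$ its normal satisfies $|\nu(z)-\nu(z_0)|\geq c\,\omega_1(|z-z_0|)$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{t.main} has two parts. Where the contact line moves in only one direction, a two-point maximum principle for its tangent angle gives an estimate independent of the number of steps (Section \ref{s.onesided}). It remains to show that advancing and receding points do not accumulate at a common point of space-time. A planar topological argument bounds the number of oscillations of the slope along the contact line. Near such a point, one kind of motion, say receding, would therefore be confined to boundedly many narrow wells of the slope. A well can narrow only if the profile above it rises, and this lifts its bottom away from $a_-$ (Sections \ref{s.step} and \ref{s.general}).

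\subsection{Literature}
The Dirichlet-driven model is due to Feldman, Kim, and Po\v{z}\'ar. In \cite{FKP1} they derive the motion law almost everywhere, and in \cite{FKP2} they prove $C^{1,1/2-}$ regularity for star-shaped data and spatially constant, piecewise monotone forcing. The closest work to ours is \cite{CF}, which treats general geometry and piecewise monotone $x$-dependent forcing in dimensions up to four. Both regularity results rest on the theory of Bernoulli obstacle problems of Chang-Lara and Savin \cite{ChS} and Ferreri and Velichkov \cite{FV}, and we use that theory for single steps. R\"uland and Shi \cite{RS} observed a logarithmic loss in the thin obstacle problem with a prescribed $C^{1,1/2}$ obstacle. Theorem \ref{t.endpoint} shows that the evolution creates such an obstacle from smooth data. The extremal solutions that appear in \cite{FKP2} were recently studied in \cite{AFS}.

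Theorem \ref{t.main} is a dynamic counterpart of Caffarelli's theorem that Lipschitz free boundaries are $C^{1,\alpha}$ \cite{Caf}. We borrow several classical tools. These are the hodograph transform \cite{KN}, the $L^1$ estimate of Brezis and Strauss \cite{BS}, and the propagation of a modulus by doubling variables \cite{IL,KNV}. Our count of oscillations is modeled on the lap number for parabolic equations \cite{Mat}.

\subsection{Open questions and challenges}
We do not know whether the second alternative in Theorem \ref{t.main} ever occurs. To exclude it in general geometry one would have to rule out overhangs and dry holes that concentrate at a point. Our arguments use planarity throughout and say nothing about higher dimensions. They also do not cover the volume constraint, or energy solutions that are not limits of the scheme. Finally, our example produces one logarithm, and we do not know whether every power $m$ occurs.

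\section{Preliminaries}
We identify $\R^2$ with $\mathbb{C}$, write $z=x_1+ix_2$, and set $X=H^{1/2}(\partial U)\cap C(\partial U)$.

\begin{assumption}\label{a.main}
The set $U\subsetneq\R^2$ is open with compact $C^2$ boundary. The forcing $F:[0,T]\to X$ is continuous, has bounded variation, and is bounded below by a positive constant. The profile $u_0$ is stable for $F(0)$.
\end{assumption}

A \emph{state} is a profile that is stable for some $F(t)$. A \emph{step} is a pair $(v,v')$ in which $v$ is stable for $F(t)$ and $v'\in\M[v,F(t')]$. By the triangle inequality, $v'$ is then a state. The \emph{size} of the step is
\[
\ep=\|F(t')-F(t)\|_X+|\Omega(v)\triangle\Omega(v')|.
\]
Both $v$ and $v'$ minimize, each with its own boundary values, the functional
\begin{equation}\label{e.weight}
\int_U|\nabla w|^2+Q\one_{\{w>0\}},\qquad Q=a_-^2\one_{\Omega(v)}+a_+^2\one_{U\setminus\Omega(v)}.
\end{equation}
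The following facts are standard; see \cite{AC}, \cite{FKP1}, and \cite[Section 2 and Appendix A]{CF}.

\begin{lemma}\label{l.basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Wet regions of states lie in a fixed ball, and contact lines lie in a fixed compact subset of $U$. A state $v$ is subharmonic in $U$ and harmonic in $\Omega(v)$, where it is comparable to $\dist(\cdot,\Gamma(v))$ near $\Gamma(v)$. On any $C^{1,\alpha}$ part of $\Gamma(v)$ we have $a_-\leq|\nabla v|\leq a_+$.
\item The states form a compact set under uniform convergence, and limits of steps are steps. Along a convergent sequence the energies converge, the wet regions converge in $L^1$, and the contact lines converge in Hausdorff distance.
\item In a step, $\Gamma(v')\setminus\Gamma(v)$ is analytic. There $|\nabla v'|=a_-$ inside $\Omega(v)$ and $|\nabla v'|=a_+$ outside.
\item For large $n$ and $j\leq l$,
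\[
\mathcal{J}[u_{n,l}]+\sum_{j\leq k<l}\Diss[u_{n,k},u_{n,k+1}]\leq\mathcal{J}[u_{n,j}]+C\operatorname{Var}(F;[t_{n,j},t_{n,l}]).
\]
In particular, the total size of the steps of the scheme is bounded independently of $n$.
\end{enumerate}
\end{lemma}

\subsection{Charts}
A \emph{chart} for a family of states is a ball with Cartesian coordinates in which each wet region has the form $\{x_2<f(x_1)\}$ with $|f'|\leq L$. We always assume that each $f$ is $C^{1,\alpha}$ for some $\alpha>0$. Constants may depend on the data, on $L$, and on the size of the chart, but not on these $C^{1,\alpha}$ norms.

After shrinking the chart, Lemma \ref{l.basic}(i) and the theory of positive harmonic functions in Lipschitz domains \cite[Chapter 11]{CS} give
\begin{equation}\label{e.cone}
c\leq-\partial_2v\leq|\nabla v|\leq C\quad\hbox{in }\Omega(v).
\end{equation}
So $(x,y)=(x_1,v)$ are bi-Lipschitz coordinates on $\Omega(v)$, in which the contact line is $\{y=0\}$. In these coordinates we use the boxes $S_r=I_r\times(0,r)$, where $I_r$ is an interval of radius $r$. Let $\zeta=\xi+iv$ be holomorphic. The conformal coordinates $(\xi,y)$ are bi-Lipschitz equivalent to $(x,y)$, and we compute harmonic measures in them. Finally we set
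\[
h=\log|\nabla v|,\qquad \theta=\arctan(-\partial_1v/\partial_2v),\qquad h_\pm=\log a_\pm .
\]
The functions $h$ and $\theta$ are bounded and are, up to sign, harmonic conjugates. On $\{y=0\}$ we have $h_-\leq h\leq h_+$ and $\theta=\arctan f'$.

The next lemma compares slopes at a point where two nearby contact lines differ.

\begin{lemma}\label{l.barrier}
Let $p$ be a state and let $z_0\in\Gamma(p)$, with $B_{2r}(z_0)$ inside a chart. Let $q\geq0$ be continuous and subharmonic. Suppose that $\Gamma(q)\setminus\Gamma(p)$ is $C^1$ and that $q$ is $C^1$ up to it. Let $0<\delta\leq c$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $q(\cdot+i\delta r)\leq p$ in $B_r(z_0)$ and that $q(z_0+it)>0$ for some $t\in[0,\delta r]$. Then there are $z\in\Gamma(p)\cap B_r(z_0)$ and $z'\in\Gamma(q)$ strictly above $z$ with $|\nabla q(z')|\leq(1+C\delta)|\nabla p(z)|$.
\item Suppose that $q$ is harmonic in $\Omega(q)$, that $q(\cdot-i\delta r)\geq p$ in $B_r(z_0)$, and that $q(z_0-it)=0$ for some $t\in(0,\delta r]$. Then there are $z\in\Gamma(p)\cap B_r(z_0)$ and $z'\in\Gamma(q)$ strictly below $z$ with $|\nabla q(z')|\geq(1-C\delta)|\nabla p(z)|$.
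\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta=\xi+ip$ with $\zeta(z_0)=0$. Rescale so that $D=\{|\xi|<1,\ 0<p<1\}$ lies well inside the ball. After changing $\delta$ by a constant factor, the translation has length $\delta$. The holomorphic maps
\[
\Psi^\pm_\tau(z)=z\pm i(\tau+\delta\zeta^2)=z\pm i(\tau+\delta\xi^2)+O(\delta p)
\]
move the bottom of $D$ vertically and have derivative $1+O(\delta)$.

In case (i), \eqref{e.cone} gives $q\circ\Psi^+_\tau\leq(1+C\delta)p$ on the top and sides of $D$ for $0\leq\tau\leq\delta$. Let $\tau>0$ be the supremum of the values in $[0,\delta]$ for which $q\circ\Psi^+_\tau$ does not vanish identically on the bottom. At this value it does vanish there, and $z'=\Psi^+_\tau(z)\in\Gamma(q)$ for some $z$ on the bottom. This $z$ is not a corner, since $q=0$ above $\Gamma(p)+i\delta$. The maximum principle gives $q\circ\Psi^+_\tau\leq(1+C\delta)p$ in $D$, and we compare normal derivatives at $z$.

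In case (ii), $q\circ\Psi^-_\tau\geq(1-C\delta)p+c\tau$ on the top and sides. Let $\tau\in(0,\delta]$ be the largest value in $[0,2\delta]$ for which $q\circ\Psi^-_\tau$ has a zero $z\in\overline D$. Then $z$ is an interior point of the bottom. As a limit of harmonic functions, $q\circ\Psi^-_\tau$ is harmonic in $D$, and we conclude in the same way.
\end{proof}

\subsection{Regularity of a single step}
We use the following weak form of the regularity theory for Bernoulli obstacle problems.

\begin{theorem}[\cite{ChS,FV}; see {\cite[Theorem 2.4 and Corollary 2.5]{CF}}]\label{t.obstacle}
Let $(v,v')$ be a step with $[v]_\beta\leq M$ and $0<\beta<\frac12$. Suppose that one of the two wet regions contains the other in a ball $B_r(z)\subset U$. Then $\Omega(v')$ is a $C^{1,\beta/2}$ domain in $B_{r/2}(z)$, with bounds depending only on $M$, $\beta$, $r$, and the data.
\end{theorem}

\begin{lemma}\label{l.onestep}
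For each $M$ there are $\delta>0$ and $M'$ with the following property. If $(v,v')$ is a step with $[v]_\beta\leq M$ and $\|F(t')-F(t)\|_X\leq\delta$, then $[v']_{\beta/2}\leq M'$, and the two contact lines have the same inner normal at their common points.
\end{lemma}
\begin{proof}
Consider steps $(v_n,v_n')\to(v,v')$ with $[v_n]_\beta\leq M$ and forcing increments tending to zero. By compactness and Theorem \ref{t.obstacle}, it suffices to show that each $z\in\Gamma(v')$ has a neighborhood in which $\Omega(v_n)$ and $\Omega(v_n')$ are nested for large $n$. This is clear unless $z\in\Gamma(v)$.

The states $v$ and $v'$ minimize \eqref{e.weight} with the same boundary values. Hence so do $v\vee v'$ and $v\wedge v'$ \cite[Lemma 3.2]{CF}, and Theorem \ref{t.obstacle} applies to these two. By the strong maximum principle, $v$ and $v'$ are ordered on each component of $\Omega(v\vee v')$. So $\Gamma(v')$ is $C^{1,\beta/2}$ and has the same inner normal at $z$ as $\Gamma(v)$. We take this normal to be $-e_2$.

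Put $q=v_n'\,|\nabla v(z)|/|\nabla v'(z)|$. Given $\eta>0$, choose $r$ small and then $n$ large. In $B_{2r}(z)$ we have $q(\cdot+i\eta r)\leq v_n\leq q(\cdot-i\eta r)$, and $|\nabla v_n-\nabla v(z)|\leq\eta$ on $\Gamma(v_n)$. Suppose that $|\nabla v'(z)|<a_+$. By Lemmas \ref{l.barrier}(i) and \ref{l.basic}(iii), a point of $\Omega(v_n')\setminus\Omega(v_n)$ in $B_{r/2}(z)$ would give $a_+\leq|\nabla v'(z)|+C\eta$, which is false for small $\eta$. Otherwise $|\nabla v'(z)|>a_-$, and Lemma \ref{l.barrier}(ii) excludes points of $\Omega(v_n)\setminus\Omega(v_n')$.
\end{proof}

\section{Contact lines that move in one direction}\label{s.onesided}
In this section only the wet regions are monotone, and only locally. The profiles need not be ordered.

\begin{proposition}\label{p.onesided}
Let $(v_k,v_{k+1})$, $0\leq k<l$, be steps with a common chart, and suppose that $f_k$ is nondecreasing in $k$, or nonincreasing in $k$, on an interval $I$. Let $I'\Subset I$.
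\begin{enumerate}[label=(\roman*)]
\item If $\theta_0$ has modulus $Mt^\beta$ on $I$ with $\beta<\frac12$, then every $\theta_k$ has modulus $Ct^\beta$ on $I'$.
\item If $\theta_0$ has modulus $M\omega_m$ on $I$, then every $\theta_k$ has modulus $C\omega_{m+1}$ on $I'$.
\end{enumerate}
The constant $C$ depends on $M$, on $\beta$ or $m$, and on the intervals, but not on $l$.
\end{proposition}
\begin{proof}
Suppose that $f_k$ is nondecreasing. Call $x$ \emph{free} at step $k$ if $f_k(x)>f_{k-1}(x)$. At every other point $\theta_k(x)=\theta_{k-1}(x)$. Near a free point the contact line is analytic and $h_k=h_+$ on it, while $h_k\leq h_++Cv_k$ by the maximum principle. With $\nu$ the inner normal, the Cauchy--Riemann equations give $d\theta_k/ds=-\partial_\nu h_k$ along the graph, and so
\begin{equation}\label{e.free}
\partial_\nu\theta_k=0\quad\hbox{and}\quad\theta_k'\geq-C\qquad\hbox{at free points.}
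\end{equation}
If $f_k$ is nonincreasing, the same facts hold for $-\theta_k$ and the proof is identical. We shrink $I$ finitely many times below.

\emph{Step 1: a one-sided bound.} Let $\omega$ be a power $t^\alpha$ or one of the $\omega_m$, and suppose that $\theta_0$ has modulus $M\omega$. Fix a small $r$, a point $x_0$, and $B=\pi/r^2$. Maximize
\[
\theta_k(x)-\theta_k(x')-A\omega(x'-x)-B(x-x_0)^2-B(x'-x_0)^2
\]
over $k$ and over $x\leq x'$ in $[x_0-r,x_0+r]$. Suppose that the maximum is positive, and take the least $k$ that attains it. Then $x<x'$ are interior points, and $k>0$ if $A\geq M$. By minimality of $k$, one of the two points is free. At that point $\theta_k'\leq-A\omega'(x'-x)+2Br$, which contradicts \eqref{e.free} when $A$ is large. Taking $x_0=x$, we obtain
\begin{equation}\label{e.down}
\theta_k(x)-\theta_k(x')\leq C\omega(x'-x)\qquad\hbox{for }x<x'.
\end{equation}

\emph{Step 2: the opposite bound, given barriers.} Let $\tilde\omega\geq\omega$ be another modulus. For a base point $x$, use the coordinates $t=x_1-x$ and $y=v_k$. A \emph{barrier} is a continuous $b\geq0$ on a box of fixed size about the base point, smooth away from that point, such that
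\[
\Delta b\leq-1,\qquad b(-t,0)\geq c\,\omega(t),\quad b(t,0)=\tilde\omega(t),\quad\partial_\nu b(t,0)\leq-1\quad\hbox{for }t>0.
\]
Here $\Delta$ and $\partial_\nu$ are taken in the physical variables. Suppose that barriers exist for all $k$ and $x$, and also with $t=x-x_1$. We claim that all $\theta_k$ then have modulus $C\tilde\omega$.

As in Step 1, suppose that
\[
\theta_k(x')-\theta_k(x)-A\tilde\omega(x'-x)-B(x-x_0)^2-B(x'-x_0)^2
\]
has a positive maximum $\Phi$, attained with $k$ minimal. One of the two points is free, and by symmetry we may assume that it is $x'$. On the box $S_r$ about $x_0$, compare $\theta_k$ with
\[
\bar\theta=\theta_k(x)+\Phi+B(x-x_0)^2+Ab+B\big((x_1-x_0)^2+y^2\big).
\]
On the top and sides, $\theta_k\leq\bar\theta$ by the choice of $B$. On the bottom, this holds to the right of $x$ by maximality, with equality at $x'$. It holds to the left of $x$ by \eqref{e.down} if $A$ is large. For large $A$ we also have $\Delta\bar\theta<0$ and $\partial_\nu\bar\theta(x')<0$. Hence $\theta_k\leq\bar\theta$ in the box and $\partial_\nu\theta_k(x')<0$, contrary to \eqref{e.free}. Together with \eqref{e.down}, this proves the claim.

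\emph{Step 3: a small exponent.} On functions of $(t,y)$,
\begin{equation}\label{e.ops}
\Delta=\partial_{tt}\pm2\partial_1v_k\,\partial_{ty}+|\nabla v_k|^2\partial_{yy},\qquad
|\nabla v_k|\,\partial_\nu=\pm\partial_1v_k\,\partial_t+|\nabla v_k|^2\partial_y .
\end{equation}
By \eqref{e.cone} these operators are uniformly elliptic and uniformly oblique. In polar coordinates $t+iy=\rho e^{i\varphi}$, take
\[
b=\rho^\alpha\big(1-\tfrac12e^{-\Lambda\pi}(e^{\Lambda\varphi}-1)\big).
\]
If $\Lambda$ is large, then $\Delta b\leq-c\rho^{\alpha-2}$ and $\partial_\nu b\leq-c\rho^{\alpha-1}$ on $\{\varphi=0\}$ when $\alpha=0$, and hence also for small $\alpha>0$. So $b$ is a barrier for $\omega=\tilde\omega=t^\alpha$. By Step 2 and Schauder estimates, the gradients $\nabla v_k$ are uniformly $C^\alpha$.

\emph{Step 4: the sharp exponent.} Freeze the coefficients of \eqref{e.ops} at the base point. After a linear change of variables that fixes the line $y=0$, the frozen operators are positive multiples of the Laplacian and of $\partial_y$. The errors in the coefficients are $O(\rho^\alpha)$. We use polar coordinates in the new variables.

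For (i), choose $\gamma>\beta$ and $\eta>0$ with $\gamma(\pi+\eta)<\pi/2$. Then $b=\rho^\beta\cos(\gamma(\varphi+\eta))/\cos(\gamma\eta)$ is a barrier for $\omega=\tilde\omega=t^\beta$.

For (ii), write $\ell=\log(1/\rho)$ and take
\[
b=\rho^{1/2}\big(\ell^{m+1}\cos\tfrac\varphi2+\ell^mg(\varphi)\big),\qquad
g(\varphi)=(m+1)\varphi\sin\tfrac\varphi2-\tfrac15(\varphi+\varphi^2).
\]
We have $g(0)=0$, $g'(0)=-\frac15$, and $g(\pi)>\frac12$. In particular $b\geq0$ for small $\rho$. Its Laplacian in the new variables is
\[
\rho^{-3/2}\ell^m\big(g''+\tfrac14g-(m+1)\cos\tfrac\varphi2+O(1/\ell)\big)\leq\rho^{-3/2}\ell^m\big(-\tfrac25+O(1/\ell)\big).
\]
The errors from freezing the coefficients have relative size $O(\rho^\alpha\ell)$. So $b$ is a barrier for $\omega=\omega_m$ and $\tilde\omega=\omega_{m+1}$.
\end{proof}

\begin{corollary}\label{c.onestep}
Let $(v,v')$ be a step that either has nested wet regions or is as in Lemma \ref{l.onestep}. Then a bound on $[v]_\beta$, with $\beta<\frac12$, gives a bound on $[v']_\beta$. A bound on $[v]_{\omega_m}$ gives a bound on $[v']_{\omega_{m+1}}$.
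\end{corollary}
\begin{proof}
Both contact lines are uniformly $C^{1,\alpha}$ for some $\alpha>0$. About a common point they have a common chart of uniform size in which $\log|\nabla v'|$ oscillates by less than $h_+-h_-$. By Lemma \ref{l.basic}(iii) the motion in this chart is in one direction, so Proposition \ref{p.onesided} applies. Away from the common points, $v'$ has locally constant slope on its contact line, and the interior estimates of \cite{KN} apply.
\end{proof}

\section{Estimates for a single step}\label{s.step}
Fix a state $v_*$ and finitely many balls with coordinates that cover $\Gamma(v_*)$ with room to spare. A step $(v,v')$ is \emph{admissible} if these balls are charts for $v$ and $v'$ with a fixed $L$, both states are sufficiently close to $v_*$, and their contact lines are tangent at common points. Throughout this section $(v,v')$ is an admissible step of size $\ep$, and a prime marks objects attached to $v'$.

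In a chart, we call $x$ \emph{advancing}, \emph{pinned}, or \emph{receding} according as $\Gamma'$ lies above, on, or below $\Gamma$ over $x$. The estimates below have mirror images in which advancing and receding are exchanged. The proofs are the same, with the roles of $v$ and $v'$ reversed.

Define the hodograph transform $w$ by $v(x,w(x,y))=y$, and put $V=w'-w$. By \eqref{e.cone},
\begin{equation}\label{e.compare}
V^+(x,y)\approx(v'-v)_+(x,w(x,y)),\qquad V^-(x,y)\approx(v-v')_+(x,w'(x,y)).
\end{equation}
The right sides are subharmonic functions on $\Omega$ and $\Omega'$ respectively.

\begin{lemma}\label{l.hodograph}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item On a box, $V^\pm$ attains its maximum on the top or the sides.
\item $\int_{I_r}(h-h')_+\,dx\leq C\sup_{S_{2r}}V^-$.
\item $\|v'-v\|_{L^\infty(U)}\leq C\ep$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w$ solves $\operatorname{div}D\mathcal{L}(\nabla w)=0$, where $\mathcal{L}(P)=-(1+P_1^2)/P_2$. This Lagrangian is locally uniformly convex on $\{P_2<0\}$, and $\partial_{P_2}\mathcal{L}(\nabla w)=e^{2h}$. So there is a uniformly elliptic matrix $A$ with
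\[
\operatorname{div}(A\nabla V)=0,\qquad A\nabla V\cdot e_y=e^{2h'}-e^{2h}.
\]
On $\{y=0\}$ we have $(h'-h)V\geq0$. Thus $V^\pm$ are subsolutions of the conormal problem. This gives (i), together with the Caccioppoli inequality and the local $L^2$--$L^\infty$ estimate up to $\{y=0\}$.

For (ii), test the inequality for $V^-$ with $\chi\min(y/\tau,1)$, where $\chi$ is a cutoff that equals $1$ on $S_r$. By the Caccioppoli inequality,
\[
\frac1\tau\int_0^\tau\!\!\int\chi\,(e^{2h}-e^{2h'})\one_{\{V<0\}}\,dx\,dy\leq C\sup_{S_{2r}}V^-.
\]
As $y\to0$, the integrand tends to $\chi(e^{2h}-e^{2h'})_+$ for every $x$. This is clear at advancing and receding points. At a pinned point $V=V_x=0$, and $V_y$ has the sign of $h'-h$. Dominated convergence gives (ii).

For (iii), fix $y_1>0$. The Green function of $\Omega$ with a pole in $\{v\geq y_1\}$ is at most $C(y_1)v$ near $\Gamma$, so its harmonic measure has bounded density on $\Gamma$. Since $\int_\Gamma v'\,ds\leq C|\Omega'\setminus\Omega|$, we get $v'-v\leq C(y_1)\ep$ on $\{v\geq y_1\}$. Likewise $v-v'\leq C(y_1)\ep$ on $\{v'\geq y_1\}$. The maximum of $|v'-v|$ is attained on $\partial U\cup\Gamma\cup\Gamma'$. So \eqref{e.compare} and the $L^2$--$L^\infty$ estimate give
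\[
\|v'-v\|_\infty\leq C(y_1)\ep+Cy_1^{1/2}\|v'-v\|_\infty,
\]
and we choose $y_1$ small.
\end{proof}

The bound $V^-\leq C\ep$ improves to a linear bound near a point if the receding set consists of a few pieces.

\begin{lemma}\label{l.thin}
Let $R\leq R_1$. Suppose that the receding points of $I_{R_1}$ are covered by $N$ intervals, each of length at most the larger of $R$ and its distance from the center. Then $\sup_{S_\rho}V^-\leq C(N,R_1)\,\ep\rho$ for $R\leq\rho\leq R_1$.
\end{lemma}
\begin{proof}
Take the center to be $0$ and let $\Lambda(\rho)=\rho^{-1}\sup_{S_\rho}V^-$. Then $\Lambda(R_1)\leq C\ep/R_1$ and $\Lambda(\rho/2)\leq2\Lambda(\rho)$. The receding set meets at most $3N$ of the rings $\{2^jR\leq|x|\leq2^{j+1}R\}$, $j\geq0$. It therefore suffices to show that $\Lambda(\rho_1)\leq C\Lambda(\rho_2)$ when there are no receding points with $\rho_1\leq|x|\leq\rho_2$. We may assume that $\rho_2/\rho_1$ is large.

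Apply harmonic measure estimates to $(v-v')_+$ in the conformal coordinates of $v'$. For $C\rho_1\leq\rho\leq c\rho_2$, on the top and sides of $S_\rho$ we get
\[
V^-\leq C\rho\Lambda(\rho_2)+C\frac{\rho_1}{\rho}\,\rho_1\Lambda(\rho_1).
\]
By Lemma \ref{l.hodograph}(i), the right side bounds $\rho_1\Lambda(\rho_1)$. We take $\rho$ to be a large multiple of $\rho_1$.
\end{proof}

A rise of the profile at one interior point raises the slope on the whole interval beneath it.

\begin{lemma}\label{l.gain}
There is $C_0\geq8$ such that the following holds for each $\lambda>0$, with $c$ and $C$ depending on $\lambda$. Suppose that $V^-\leq\delta R$ on $S_{C_0R}$ with $\delta\leq c$. Let $P\in S_{4R}\cap\{y\geq\lambda R\}$ and $b=\min(V^+(P)/R,1)$. Then $|h'(P)-h(P)|\leq C(b+\delta)$. If $b\geq C\delta$, then
\[
h'\geq\min(h+cb,\,h_+)\quad\hbox{on }I_{4R}.
\]
\end{lemma}
\begin{proof}
The first claim follows from the Harnack inequality and the interior gradient estimate for $V+\delta R\geq0$, and from the boundedness of $h$ and $h'$.

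If $b\geq C\delta$, the Harnack inequality also gives $v'-v\geq cbR$ on a disc of radius $cR$ in $\Omega'$. The function $v'-v+C\delta R$ is nonnegative and superharmonic on the part of $\Omega'$ that corresponds to $S_{C_0R}$. Hence, on a smaller box,
\[
v\leq(1-cb)v'+C\delta R .
\]
Put $q=v/(1-cb)$. By \eqref{e.cone}, $q(\cdot+iC\delta R)\leq v'$. If there were a receding point in $I_{5R}$, Lemma \ref{l.barrier}(i) with $p=v'$ would give a receding point at which $h\leq h_--cb+C\delta<h_-$. So there is none. The subharmonic function $(q-v')_+\leq C\delta R$ therefore vanishes on $\Gamma'$ over $I_{5R}$, and it is at most $C\delta v'$ near $I_{4R}$. This gives $h'\geq h+cb-C\delta$ at pinned points. At advancing points $h'=h_+$.
\end{proof}

We now use planarity. The set $\Gamma$ is a finite union of Jordan curves, and $\Gamma'$ is obtained by replacing each advancing or receding arc by an arc with the same endpoints. We regard $h'$ as a continuous function on $\Gamma$, equal to $h_\pm$ on these arcs. Define $\psi$ on $\Gamma$ by
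\[
\psi=h'-h\ \hbox{ at pinned points},\qquad\psi=\pm\infty\ \hbox{ at advancing and receding points}.
\]
A pinned point with $\psi>0$ has $h'>h_-$, so it has no receding points nearby. Hence $\{\psi>\kappa\}$ is open for $\kappa>0$, and so is $\{\psi<-\kappa\}$.

\begin{lemma}\label{l.component}
There is $C_1$ such that the following holds for all $\kappa>C_1\ep$. Each component of $\{\psi>\kappa\}$ contains an advancing point at which $h\geq h_+-\kappa-C_1\ep$. Each component of $\{\psi<-\kappa\}$ contains a receding point at which $h\leq h_-+\kappa+C_1\ep$.
\end{lemma}
\begin{proof}
The two claims are mirror images, and we prove the first. Let $I$ be a component of $\{\psi>\kappa\}$. Put $q=e^{-\kappa}v'$ and $G=\{q>v\}$. By \eqref{e.cone} there is $y_0>0$ such that $\{0<v<y_0\}$ is a disjoint union of annular collars of the components of $\Gamma$. If $C_1$ is large, Lemma \ref{l.hodograph}(iii) shows that $G\cap\Omega$ lies in these collars.

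Near each point of $I$, the set $G$ coincides with $\Omega'$. This is clear at an advancing point. Near a pinned point of $I$ we have $\Omega\subset\Omega'$, $q\geq v$ on $\Gamma$, and $\partial_2(q-v)<0$ in $\Omega$. So a single component $G_I$ of $G$ is adjacent to $I$.

We claim that $G_I\cap\Gamma\subset I$. Each component of $G\setminus\overline\Omega$ borders only one advancing arc. So if the claim fails, there is a simple arc in $G_I\cap\Omega$ that joins a point of $I$ to an advancing point outside $I$. This arc lies in a collar. Together with an arc $J\subset\Gamma$, it therefore bounds a Jordan domain $E\subset\Omega$, and $q\geq v$ on $\partial E$. Now $v$ minimizes \eqref{e.weight}, and $q$ minimizes the same functional with weight $e^{-2\kappa}Q$. In $E$, compare $v$ with $v\wedge q$ and $q$ with $v\vee q$. Adding the two inequalities gives
\[
(1-e^{-2\kappa})\int_{E\setminus\Omega'}Q\leq0.
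\]
Hence $E\subset\Omega'$, and $q>v$ in $E$ by the maximum principle. So $J$ has no receding points, and by the Hopf lemma $\psi>\kappa$ at its pinned points. Thus $J\subset I$, a contradiction.

If $I$ had no advancing point, $q-v$ would be positive and harmonic in $G_I$ with zero boundary values. So $I$ contains an advancing point $z_0$. The function $\tilde q=v+(q-v)\one_{G_I}$ is continuous and subharmonic, and $\tilde q(\cdot+iC\ep)\leq v$ by Lemma \ref{l.hodograph}(iii). Its contact line differs from $\Gamma$ only over advancing arcs in $I$. Lemma \ref{l.barrier}(i), applied at $z_0$ with a fixed radius, gives a point of one of these arcs at which $h_+-\kappa\leq h+C\ep$.
\end{proof}

\begin{corollary}\label{c.min}
For an interval $J=[x_-,x_+]$ in a chart,
\[
\min_Jh'\geq\min_Jh-(h-h')_+(x_-)-(h-h')_+(x_+)-C\ep.
\]
\end{corollary}
\begin{proof}
Let $\kappa=(h-h')_+(x_-)+(h-h')_+(x_+)+2C_1\ep$, and let $x$ minimize $h'$ on $J$. If $\psi(x)\geq-\kappa$, then $h(x)\leq h'(x)+\kappa$. If an endpoint lies in $\{\psi<-\kappa\}$, then it is receding and $h\leq h_-+\kappa$ there. Otherwise the component of $\{\psi<-\kappa\}$ that contains $x$ lies in $J$, and Lemma \ref{l.component} applies.
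\end{proof}

\section{Minimizing movements for general forcing}\label{s.general}

\subsection{Counting oscillations of the slope}
For a continuous function $g$ on a Jordan curve, let
\[
T_N(g)=\max\sum_{i=1}^N\big(g(p_i)-g(q_i)\big).
\]
The maximum is over cyclically ordered points $p_1,q_1,\dots,p_N,q_N$, with coincidences allowed. We call the $p_i$ peaks and the $q_i$ troughs. A step may change the slope at a point by much more than its size, but it barely increases $T_N$.

\begin{proposition}\label{p.lap}
For an admissible step of size $\ep$, we have $T_N(h')\leq T_N(h)+4C_1N\ep$ on each component of $\Gamma$.
\end{proposition}
\begin{proof}
Take an optimal configuration for $h'$. We may delete any adjacent peak and trough with $h'(p)\leq h'(q)$. So we assume that the points are distinct, that no peak is receding, and that no trough is advancing. Put $\kappa_0=C_1\ep$.

If $\psi(p_i)>\kappa_0$, let $J_i$ be the component of $\{\psi>\kappa_0\}\cap(q_{i-1},q_i)$ that contains $p_i$, and let $\tilde p_i$ maximize $h$ on $\overline{J_i}$. Otherwise let $\tilde p_i=p_i$. Define $\tilde q_i$ in the same way, using $\{\psi<-\kappa_0\}$ and minimizing $h$. The arcs used here are pairwise disjoint, so the new points are still cyclically ordered. The loss at a peak is $\lambda_i=h'(p_i)-h(\tilde p_i)$, and $\lambda_i\leq\psi(p_i)$. We claim that
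\begin{equation}\label{e.count}
\#\{i:\lambda_i>\kappa+\kappa_0\}\leq\#\{i:\psi(q_i)>\kappa\}\qquad\hbox{for }\kappa>\kappa_0.
\end{equation}

In each component $I$ of $\{\psi>\kappa\}$, fix a point $z_I$ given by Lemma \ref{l.component}. A peak $p_i$ counted on the left lies in such a component. Walk inside $I$ from $p_i$ to $z_I$, in the positive direction if $I$ is the whole curve. We meet a trough before reaching $z_I$, since otherwise $z_I\in\overline{J_i}$ and $\lambda_i\leq\kappa+\kappa_0$. Assign to $p_i$ the first trough met. Two peaks with the same trough would cross it in opposite directions on the way to the same $z_I$, which is impossible. This proves \eqref{e.count}.

Integrating in $\kappa$ gives $\sum(\lambda_i-2\kappa_0)_+\leq\sum\psi(q_i)_+$. A peak with $\psi(p_i)<0$ is pinned and has not been moved, so $\lambda_i=\psi(p_i)$ for it. Therefore
\[
\sum\big(h'(p_i)-h(\tilde p_i)\big)\leq2N\kappa_0+\sum\psi(q_i)_+-\sum\psi(p_i)_- ,
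\]
where all terms are finite. The mirror argument gives
\[
\sum\big(h(\tilde q_i)-h'(q_i)\big)\leq2N\kappa_0+\sum\psi(p_i)_--\sum\psi(q_i)_+ ,
\]
and we add the two inequalities.
\end{proof}

\subsection{The first singular time}\label{s.late}
Let $u$ be the limit of the schemes $u_{n,k}$, and fix $\beta<\frac12$ with $[u_0]_\beta<\infty$. For integers $M>[u_0]_\beta$, let $k_n(M)$ be the first index with $[u_{n,k}]_\beta>M$. In this subsection we suppose that, for every $M$, this index exists for all large $n$.

By Corollary \ref{c.onestep}, we have $[u_{n,k}]_\beta\leq C(M)$ for $k\leq k_n(M)$ and large $n$. Pass to a diagonal subsequence along which, for every $M$, the state at the index $k_n(M)$ converges to some $v_M$, its time converges to some $t(M)$, and the total size of the preceding steps converges to some $\sigma(M)$. Both $t(M)$ and $\sigma(M)$ are bounded and nondecreasing. Put $T_*=\lim t(M)$.

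\begin{proposition}\label{p.singular}
We have $t(M)<T_*$ for all $M$, and $u$ is not graphical at time $T_*$.
\end{proposition}

We suppose for the rest of this subsection that the proposition fails. We say that a property holds for \emph{late} states or steps if there is an $M$ such that, for every $M'>M$ and all $n$ large depending on $M'$, it holds between the indices $k_n(M)$ and $k_n(M')$. We drop the subscript $n$, and we write $\ep_k$ and $V_k$ for the objects attached to the step from $k$ to $k+1$.

\begin{lemma}\label{l.late}
There is a state $v_*$, with a covering by charts, for which late steps are admissible. For every $\delta>0$, late states are within $\delta$ of $v_*$ and late steps have total size at most $\delta$.
\end{lemma}
\begin{proof}
The claim on the total size holds because $\sigma(M)$ converges. A state minimizes the Dirichlet energy on its wet region, so it is determined by its boundary values and by its wet region up to null sets. By compactness, late states therefore converge to a single state $v_*$.

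Fix $M<M'$. As $n\to\infty$, the contact lines between the indices $k_n(M)$ and $k_n(M')$ are precompact in $C^1$, and consecutive ones are tangent by Lemma \ref{l.onestep}. So it suffices to find charts for their limits that do not depend on $M'$.

Suppose that $t(M)=T_*$ for some $M$. By Lemma \ref{l.basic}(iii), the limits belong to $\M[v_M,F(T_*)]$. They are uniformly $C^{1,\beta/2}$ by Lemma \ref{l.onestep}, so those near $v_*$ have common charts.

Otherwise $t(M)<T_*$ for all $M$, $u$ is graphical at $T_*$, and $v_*=u(T_*-)$. By Lemma \ref{l.basic}(iii), each limit is visited by $u$ at a time in $[t(M),t(M')]$. Definition \ref{d.graphical} then provides the charts.
\end{proof}

\begin{lemma}\label{l.finite}
For each $\eta>0$ there is $N$ such that a late contact line does not contain $N$ nonoverlapping arcs on each of which $h_k$ oscillates by at least $\eta$.
\end{lemma}
\begin{proof}
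We work on one of the finitely many components. Choose $M$ so that the steps after $s=k_n(M)$ have total size at most $\eta/(16C_1)$. The function $h_s$ is bounded in $C^\beta$ uniformly in $n$, so $T_N(h_s)\leq C(M)N^{1-\beta}$. For large $N$, Proposition \ref{p.lap} gives $T_N(h_k)\leq N\eta/2$. Among any $2N$ arcs as in the statement, $h_k$ rises by $\eta$ within $N$ of them or falls by $\eta$ within $N$ of them. Either way $T_N(h_k)\geq N\eta$.
\end{proof}

\begin{lemma}\label{l.background}
At each point of $\Gamma(v_*)$, either $\liminf h_*>h_-$ or $\limsup h_*<h_+$, where the limits are taken within $\Omega(v_*)$.
\end{lemma}
\begin{proof}
Place the point at $x=0$ and let $\eta=(h_+-h_-)/10$. Take late states $v_j\to v_*$. By Lemma \ref{l.finite}, the chart splits into boundedly many intervals on which $h_j$ oscillates by at most $\eta$. Along a subsequence we find $r>0$, $s_j\to0$, and numbers $h_l,h_r$ such that
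\[
|h_j-h_l|\leq\eta\ \hbox{ on }(-r,-s_j),\qquad|h_j-h_r|\leq\eta\ \hbox{ on }(s_j,r).
\]
If both numbers are at least $h_-+2\eta$, harmonic measure estimates give $\liminf h_*\geq h_-+\eta$. If both are at most $h_+-2\eta$, they give $\limsup h_*\leq h_+-\eta$. Otherwise $|h_l-h_r|\geq6\eta$. In conformal coordinates, the conjugate Poisson formula then gives $|\theta_j(is_j)|\geq c\eta\log(1/s_j)-C$. This is impossible, since $|\theta_j|\leq\pi/2$.
\end{proof}

The previous lemma concerns only the limit, which cannot see spikes of the slope whose width tends to zero. We now exclude motion inside such spikes.

\begin{lemma}\label{l.separate}
Each point of $\Gamma(v_*)$ has a neighborhood in which either no late step recedes or no late step advances.
\end{lemma}
\begin{proof}
By Lemma \ref{l.background} and symmetry, we may assume that $h_*\geq h_-+5\eta$ in a box $S_{4R_1}$ about the point, for some $\eta>0$. We show that late steps do not recede in $I_{R_1}$.

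A \emph{well} of $h_k$ is a component of $\{h_k<h_-+2\eta\}\cap I_{4R_1}$ that contains a point where $h_k\leq h_-+\eta$. The receding points of the step from $k$ to $k+1$ lie in wells of $h_{k+1}$. By Lemma \ref{l.finite}, late states have at most $N$ wells. By harmonic measure estimates there is a small $\lambda>0$ such that, for a well with center $x$ and length $R$,
\begin{equation}\label{e.low}
h_k(x,\lambda R)\leq h_-+3\eta.
\end{equation}
On the other hand, for each $y_1>0$, late states satisfy
\begin{equation}\label{e.high}
h_k\geq h_-+4\eta\quad\hbox{in }S_{4R_1}\cap\{y\geq y_1\}.
\end{equation}
So late wells are as short as we like. From now on, constants may depend on $\eta$, $\lambda$, $N$, and $R_1$.

Fix a small $\delta$. Choose $M$ so that, from the index $s=k_n(M)$ on, the steps have total size at most $\delta$ and the wells are shorter than $R_1/C_0$. Choose $\rho<R_1/C_0$, independent of $n$, so that $h_s$ oscillates by at most $\eta$ on intervals of length $8\rho$. Let $l>s$ be so late that \eqref{e.high} holds for $h_l$ with $y_1=\lambda\rho$. Suppose that the step ending at $l$ recedes at $x_0\in I_{R_1}$.

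Consider the wells $W$ of $h_s,\dots,h_l$ with $\dist(x_0,W)\leq|W|$. Let $R$ be the maximum of $\rho$ and their lengths. We now center all boxes at $x_0$. Lemmas \ref{l.thin} and \ref{l.hodograph}(ii) give, for $s\leq k<l$,
\[
\sup_{S_{C_0R}}V_k^-\leq C\ep_kR,\qquad\int_{I_{4R}}(h_k-h_{k+1})_+\,dx\leq C\ep_kR.
\]
By averaging, there is an interval $J=[x_-,x_+]$ with $I_{3R}\subset J\subset I_{4R}$ and $\sum_k(h_k-h_{k+1})_+(x_\pm)\leq C\delta$. Put $m_k=\min_Jh_k$, so that $m_l=h_-$. Corollary \ref{c.min} gives
\begin{equation}\label{e.almost}
m_{k+1}\geq m_k-e_k,\qquad\hbox{where }e_k\geq0\hbox{ and }\sum e_k\leq C\delta.
\end{equation}
In particular $m_s<h_-+\eta$. If $R=\rho$, then $J$ would lie in a well of $h_s$, contrary to the definition of $R$.

So some $h_j$ with $s\leq j\leq l$ has a well of length $R$ in $\overline{I_{2R}}$. Let $P$ be the point at height $\lambda R$ over its center, and put $b_k=\min(V_k^+(P)/R,1)$. By \eqref{e.low} and \eqref{e.high}, $h_l(P)-h_j(P)\geq\eta$. For small $\delta$, the first part of Lemma \ref{l.gain} then gives $\sum_{j\leq k<l}b_k\geq c$. The second part of that lemma, with \eqref{e.almost} when $b_k<C\ep_k$, gives
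\[
m_{k+1}\geq\min(m_k+cb_k,\,h_+)-e_k-C\ep_k .
\]
Iterating from $j$ to $l$, we get $m_l\geq\min(h_-+c,h_+)-C\delta$. For small $\delta$ this contradicts $m_l=h_-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.singular}]
Cover $\Gamma(v_*)$ by finitely many of the neighborhoods in Lemma \ref{l.separate}, and choose one $M$ that works for all of them. Apply Proposition \ref{p.onesided}(i) in each, starting from the index $k_n(M)$. For every $M'>M$ and large $n$, this bounds $[u_{n,k_n(M')}]_\beta$ by a constant independent of $M'$. This contradicts the definition of $k_n(M')$.
\end{proof}

\subsection{Proofs of the regularity results}

\begin{proof}[Proof of Theorem \ref{t.main}]
If, for some $M$, the index $k_n(M)$ fails to exist for infinitely many $n$, put $T'=T$. Otherwise Proposition \ref{p.singular} shows that $T_*>0$ and that $u$ is not graphical at $T_*$, and we take any $T'<T_*$. In both cases, along a subsequence, $[u_{n,k}]_\beta$ is bounded uniformly for $t_{n,k}\leq T'$. This proves the statement for $\beta<\frac12$.

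Now suppose that $[u_0]_{1/2}<\infty$. By this uniform bound and compactness, there is $\delta>0$ with the following property. Any block of consecutive steps before time $T'$ with total size at most $\delta$ is covered by common charts of uniform size, in each of which the values of all the $h_k$ lie in an interval shorter than $h_+-h_-$. In each chart the whole block moves in one direction.

By Lemma \ref{l.basic}(iii), the steps split into at most $m$ blocks, with $m$ independent of $n$, each of which is a single step or has total size at most $\delta$. By Corollary \ref{c.onestep} and Proposition \ref{p.onesided}(ii), each block costs one logarithm. So $[u_{n,k}]_{\omega_m}$ is uniformly bounded, and we let $n\to\infty$.
\end{proof}

Star-shapedness is preserved by the classical comparison with dilations, which is also used in \cite{FKP2}.

\begin{lemma}\label{l.star}
Assume (a) or (b) of Corollary \ref{c.star}. There is $\rho>0$ such that, if $\Omega(v)\cup K$ is star-shaped about a point $a\in B_\rho$ and $v'\in\M[v,F(t)]$, then $\Omega(v')\cup K$ is star-shaped about $a$. In case (b), $\M[v,F(t)]$ has only one element.
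\end{lemma}
\begin{proof}
In case (a), let $K\subset B_R$ and $B=B_{2e^8R}$. Let $\phi$ be harmonic in $U\cap B$, equal to $\min F$ on $\partial U$, and zero outside $B$. Testing the stability of $v'$ with $v'\vee\phi$ gives $\int|\nabla(\phi-v')_+|^2\leq a_+^2|B|$. The contact line keeps a fixed distance from $\partial U$ when $\min F\geq1$, and near it $v'$ has a Lipschitz bound that depends only on $\mu_+$ \cite{AC}. So if $\min F$ is large, the Poincar\'e inequality shows that $U\cap B_{e^8R}$ is wet. Let $K'=\overline B_{e^4R}$ and $v''=v'$. The Harnack inequality in the variable $\log z$ gives $|z||\nabla v'|\leq v'/2$ on $\partial K'$.

In case (b), let $K'=K$ and take any $v''\in\M[v,F(t)]$. Then $v''\leq H$ in $U$, and $v'=H$ on $\partial K'$.

In both cases, for small $\rho$ and for $\lambda>1$ close to $1$,
\[
\lambda v'(z)>v''(a+\lambda(z-a))\qquad\hbox{for }z\in\partial K'.
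\]
Outside the dilate $K'_\lambda=a+\lambda(K'-a)$, the function $v'_\lambda(z)=\lambda v'(a+(z-a)/\lambda)$ minimizes \eqref{e.weight} with a weight $Q_\lambda\leq Q$. It exceeds $v''$ on $\partial K'_\lambda$. Comparing with the maximum and the minimum of the two functions shows that $v'_\lambda\vee v''$ is also a minimizer for $Q_\lambda$. It is therefore harmonic where it is positive, and it equals $v'_\lambda$ near $\partial K'_\lambda$. Every component of its wet region reaches $\partial K'_\lambda$, so unique continuation gives $v''\leq v'_\lambda$. Taking $v''=v'$ gives star-shapedness, and letting $\lambda\to1$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.star}]
By Lemma \ref{l.star}, for every profile $v$ visited by $u$, the set $\Omega(v)\cup K$ is star-shaped about each point of a fixed disc. These sets are uniformly bounded, so they are locally uniformly Lipschitz subgraphs in the radial direction. Thus $u$ is graphical at every time.
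\end{proof}

\section{The endpoint exponent}

\begin{proof}[Proof of Theorem \ref{t.endpoint}]
By \cite[Theorem 1.4]{CF}, under piecewise strictly monotone forcing the minimizing movements solutions are exactly the paths with $u(t)\in\M[u(t_i),F(t)]$, where $t_i$ is the start of the interval of monotonicity that contains $t$. They are monotone on each such interval. So (i) follows from $N$ applications of Corollary \ref{c.onestep}.

For (ii), let $U=\{|z|>1\}$, write $z=re^{i\vartheta}$, and set
\[
u_0=e\,(1-\log r)_+,\qquad F_s=e+s\big(1+\tfrac14\cos\vartheta\big)\quad\hbox{for }s\geq0.
\]
Positive multiples of $F_s$ satisfy condition (b), so by Lemma \ref{l.star} all the minimizers below are unique and star-shaped. In particular, the element of $\M[u_0,F_0]$ is radial. If its radius is $R$, its slope is $e/(R\log R)$. Since $a_-<1<a_+$, Lemma \ref{l.basic}(iii) forces $R=e$. So $u_0$ is stable.

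We first increase $s$ and then scale the forcing down. The minimizers depend monotonically on the parameter \cite[Lemma 3.3]{CF}. By uniqueness and Theorem \ref{t.obstacle}, their contact lines and slopes depend on it continuously.

Each minimizer $v$ is even in $\vartheta$ and nonincreasing in $\vartheta\in[0,\pi]$. Indeed, this holds for the boundary values and for $-Q$. So polarization across a line through the origin, toward the side that contains $\vartheta=0$, does not increase \eqref{e.weight}. By uniqueness it leaves $v$ unchanged. It follows that
\[
\Theta=\arctan\frac{\partial_\vartheta v}{r\partial_rv}
\]
is positive in the wet region near the contact line, for $0<\vartheta<\pi$ and $s>0$. On the contact line, $\Theta$ is the angle between the outer normal and the radial direction. Up to sign, it is a harmonic conjugate of $\log(r|\nabla v|)$. Hence
\begin{equation}\label{e.robin}
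|\partial_\nu\Theta|=r^{-1}\sin\Theta\leq\Theta\qquad\hbox{on open arcs of constant slope},
\end{equation}
and $\Theta>0$ on such arcs by the Hopf lemma.

\emph{Advancing.} Let $s_0$ be the largest $s$ for which the element of $\M[u_0,F_s]$ has the circle $r=e$ as its contact line. Its slope is either $1$ or of the form $A+B\cos\vartheta$ with $B>0$. In both cases it is less than $a_+$ at $\vartheta=\pi$. Take $s_1$ slightly larger than $s_0$, and let $v_1\in\M[u_0,F_{s_1}]$. Its contact line has advanced exactly over an arc $|\vartheta|<\vartheta_1$ with $0<\vartheta_1<\pi$. Let $z_0$ be the point with $r=e$ and $\vartheta=\vartheta_1$.

Use the conformal coordinate $\zeta$ of $v_1$ at $z_0$, reflected if necessary so that the advanced arc is the positive axis. There $\partial_y\Theta\leq C\Theta$ by \eqref{e.robin}. The harmonic function $b_1=\operatorname{Re}[\zeta^{1/2}(1-iC\zeta)]$ is negative on the negative axis, and $\partial_yb_1=\frac32Cb_1>0$ on the positive axis. For small $c$ we have $cb_1\leq\Theta$ on a small half-circle. The difference $cb_1-\Theta$ cannot have a positive maximum on the diameter. Therefore
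\begin{equation}\label{e.sqrt}
\Theta\geq c|z-z_0|^{1/2}\qquad\hbox{on }\Gamma(v_1)\cap\{\vartheta<\vartheta_1\}\hbox{ near }z_0.
\end{equation}

\emph{Receding.} Let $w_\lambda\in\M[v_1,\lambda F_{s_1}]$ for $0<\lambda\leq1$. By nondegeneracy, there is a smallest $\lambda_*>0$ for which $z_0\in\Gamma(w_{\lambda_*})$. For $\lambda<\lambda_*$, angular monotonicity shows that the contact line has receded over all of $[\vartheta_1,\pi]$, so its slope there is $a_-$. By continuity, $w=w_{\lambda_*}$ has slope $a_-$ on the same arc. In particular $\lambda_*<1$. From now on $\Theta$ refers to $w$. Since $\Omega(w)\subset\Omega(v_1)$, the two contact lines are tangent at common points, and $\Theta(z_0)=0$.

Use the conformal coordinate $\zeta=\rho e^{i\varphi}$ of $w$ at $z_0$, with the side $\vartheta>\vartheta_1$ as the positive axis. Then \eqref{e.robin} holds on the positive axis. A point of the negative axis either has receded, in which case \eqref{e.robin} holds, or lies on $\Gamma(v_1)$, in which case \eqref{e.sqrt} holds. With $\ell=\log(1/\rho)$, consider the harmonic function
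\[
b_2=\operatorname{Re}\big[\zeta^{1/2}(\log(1/\zeta)-i)\big]=\rho^{1/2}\big(\ell\cos\tfrac\varphi2+(\varphi+1)\sin\tfrac\varphi2\big).
\]
It equals $(\pi+1)\rho^{1/2}$ on the negative axis. For small $\rho$, we have $\partial_yb_2\geq\frac12\rho^{-1/2}>Cb_2$ on both axes. As before, $cb_2-\Theta$ has no positive maximum on a small closed half-disc when $c$ is small. So $\Theta\geq c\rho^{1/2}\ell$ on the positive axis, which is the claimed lower bound for the normal.

Finally, let the forcing increase from $F_0$ to $F_{s_1}$ and then decrease to $\lambda_*F_{s_1}$. By the result of \cite{CF} quoted above, the minimizing movements solution ends at $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} F. Abedin, W. M. Feldman, and K. Stinson, \emph{Variational properties of Perron's extremal solutions in the Bernoulli one-phase problem}, arXiv:2609.14981.

\bibitem{AD} G. Alberti and A. DeSimone, \emph{Quasistatic evolution of sessile drops and contact angle hysteresis}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 295--348.

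\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{Caf} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem{CS} L. A. Caffarelli and S. Salsa, \emph{A geometric approach to free boundary problems}, Graduate Studies in Mathematics, vol. 68, Amer. Math. Soc., 2005.

\bibitem{ChS} H. Chang-Lara and O. Savin, \emph{Boundary regularity for the free boundary in the one-phase problem}, Contemp. Math. \textbf{723} (2019), 149--165.

\bibitem{CF} C. Collins and W. M. Feldman, \emph{Minimizing movements solutions for a monotone model of droplet motion}, arXiv:2408.15984.

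\bibitem{DGO} A. DeSimone, N. Grunewald, and F. Otto, \emph{A new model for contact angle hysteresis}, Netw. Heterog. Media \textbf{2} (2007), 211--225.

\bibitem{FKP1} W. M. Feldman, I. C. Kim, and N. Po\v{z}\'ar, \emph{On the geometry of rate-independent droplet evolution}, arXiv:2310.03656.

\bibitem{FKP2} W. M. Feldman, I. C. Kim, and N. Po\v{z}\'ar, \emph{An obstacle approach to rate independent droplet evolution}, arXiv:2410.06931.

\bibitem{FV} L. Ferreri and B. Velichkov, \emph{Regularity for one-phase Bernoulli problems with discontinuous weights and applications}, arXiv:2309.09283.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

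\bibitem{KNV} A. Kiselev, F. Nazarov, and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{Mat} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem{RS} A. R\"uland and W. Shi, \emph{Optimal regularity for the thin obstacle problem with $C^{0,\alpha}$ coefficients}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 129.

\end{thebibliography}

\end{document}
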